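\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Ni}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\qc}{q_{\rm c}}
\newcommand{\bc}{b_{\rm c}}
\newcommand{\qed}{\hspace*{\fill}$\square$\medskip}
\newcommand{\pf}[1]{\noindent{\bf #1}\ }

\title{Phase transition and self-organization in\\
discrete and thermal Bak--Sneppen models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
In the discrete Bak--Sneppen model of Barbay and Kenyon, fitnesses take two
values, and in each step a least fit site and its neighbours are resampled. We
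prove that in every dimension the equilibria on large tori converge, and that
the limit has a single, continuous phase transition. Its critical point is that
of the threshold contact process. We also treat the Bak--Sneppen model on $\Z^d$
at positive temperature. We show that it is ergodic at every temperature and
that its equilibrium converges to the self-organized critical state as the
temperature tends to zero. Neither model is monotone. The proofs represent both
as randomized images of monotone processes, by a Rogers--Pitman coupling of the
kind that Athreya and Swart used to renormalize contact processes.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Main results}

Let $d\geq1$, and consider the lattice $\Z^d$ and the tori $\T_N:=(\Z/N\Z)^d$,
$N\geq3$. Write $\Ni_i$ for the set consisting of a site $i$ and its $2d$
neighbours. In the {\em discrete Bak--Sneppen model} \cite{BK01}, each site of
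$\T_N$ has fitness $0$ or $1$. In each step, a site $i$ is chosen uniformly among
the sites of minimal fitness, and the sites in $\Ni_i$ receive new independent
fitnesses, equal to $0$ with probability $q\in(0,1)$. We identify a state with
its set $X$ of zeros. Since $\emptyset$ can be reached from every state, there is
a unique invariant law $\pi_{N,q}$. Let
\begin{equation}
\rho_N(q):=\pi_{N,q}\{X:0\in X\}
\end{equation}
be its density of zeros. Simulations in $d=1$ suggest that $\rho_N(q)$ has a
limit, which is positive exactly when $q$ exceeds a critical value close to
$0.635$. The obstacle to a proof is that an extra zero may trigger an update that
removes other zeros, so the usual monotone couplings fail.

To describe the limit, let $Z$ be the {\em threshold contact process} on $\Z^d$.
In this process an infected site recovers with rate $1-q$, and a healthy site with
at least one infected neighbour becomes infected with rate $q$. We write $Z^V$ for
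the process started from the infected set $V$, and put
\begin{equation}
\theta(q):=\P[Z^{\{0\}}_t\neq\emptyset\ \forall t\geq0],\qquad
\qc:=\inf\{q:\theta(q)>0\}.
\end{equation}
Throughout, $\Theta$ is a random set, independent of everything else, that
contains each site independently with probability $q$. Convergence of laws means
convergence of their restrictions to each finite set of sites.

\begin{theorem}{\bf(Phase transition of the discrete model)}\label{T:disc}
Let $d\geq1$.

\noindent{\bf(a)} For each $q\in(0,1)$, the laws $\pi_{N,q}$ converge as
$N\to\infty$ to the law $\nu_q$ given by
\begin{equation}
\nu_q\{X:X\cap V=\emptyset\}=\P[Z^{V\cap\Theta}\mbox{ dies out}]
\qquad(V\subset\Z^d\mbox{ finite}).
\end{equation}
In particular, $\rho_N(q)\to\rho(q):=q\,\theta(q)$.

\noindent{\bf(b)} One has $0<\qc<1$. The function $\rho$ is continuous on
$(0,1)$, zero on $(0,\qc]$, and strictly increasing on $[\qc,1)$.

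\noindent{\bf(c)} If $d=1$, then $0.604<\qc<0.686$.
\end{theorem}

Our second result concerns the {\em thermal Bak--Sneppen model} on $\Z^d$ at
temperature $T>0$. Here each site $i$ carries a {\em barrier} $E(i)\in[0,\infty)$
and {\em mutates} with rate $e^{-E(i)/T}$. A mutation at $i$ replaces the barriers
in $\Ni_i$ by independent exponential variables of mean one. The rates are
bounded, so the process is well-defined. If a mutation only affected $i$ itself,
each site would follow Bouchaud's trap model \cite{Bou92}, which has no invariant
probability law for $T\leq1$.

On a finite graph, the limit $T\to0$ gives the classical model \cite{BS93}, in
which the lowest barrier always mutates first. Its critical level is defined
through avalanches. Start with all barriers on $\Z^d$ infinite, let the origin
mutate, and then keep mutating the site with the lowest barrier as long as this
barrier is below $b$. Let $D_b$ be the number of mutations in this
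{\em $b$-avalanche}. By a recent theorem of H\'enard \cite{Hen26}, there is a
$\bc\in(0,\infty)$ such that
\begin{equation}\label{henard}
\E[D_b]<\infty\quad(b<\bc),\qquad\P[D_b=\infty]>0\quad(b>\bc).
\end{equation}

\begin{theorem}{\bf(Self-organization of the thermal model)}\label{T:therm}
Let $d\geq1$.

\noindent{\bf(a)} For each $T>0$, the thermal model has a unique invariant law
$\mu_T$, and it converges in law to $\mu_T$ from every initial state.

\noindent{\bf(b)} As $T\to0$, $\mu_T$ converges to the law under which the
variables $E(i)-\bc$ are independent and exponential with mean one. The mutation
rate $r_T:=\int e^{-E(0)/T}\,d\mu_T$ satisfies $T\log r_T\to-\bc$.
\end{theorem}

Statement (\ref{henard}) is used only in the proof of Theorem~\ref{T:therm}~(b).

\subsection{Discussion and outline}

\subsubsection*{Motivation}

Bak and Sneppen \cite{BS93} proposed their model as an example of self-organized
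criticality. Meester and Znamenski \cite{MZ03,MZ04} reduced the problem of its
large-volume equilibrium to the equality of three avalanche thresholds, and
H\'enard \cite{Hen26} completed this programme. These papers use that the barriers
are all different and are treated in increasing order. In the discrete model all
zeros compete at the same time, and both the critical value and the limit law are
different.

Barbay and Kenyon \cite{BK01} argued that, on the cycle, $\rho_N(q)\to0$ for $q$
below about $0.46$. Volkov \cite{Vol22} gave a rigorous proof for $q<0.55$, with a
refinement reaching about $0.58$. Meester and Znamenski \cite{MZ02} showed that
$\rho_N(q)$ stays away from zero when $q$ is close to one. Popov and Volkov
\cite{PV25} extended both kinds of result to a large class of graphs. To our
knowledge, the convergence of $\rho_N$, the uniqueness of the transition and its
continuity were open, even on the cycle.

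Bannink, Buhrman, Gily\'en and Szegedy \cite{BBGS19} found numerical evidence that
the model behaves like directed percolation. Theorem~\ref{T:disc} explains this,
since $\rho/q$ is exactly the order parameter of a contact process. The series
estimate $(1-\qc)/\qc\approx0.5741$ for the threshold contact process on $\Z$
\cite{JD93} gives $\qc\approx0.6353$, in agreement with the simulations of the
discrete model.

The thermal dynamics is the original motivation for the rule of Bak and Sneppen,
and unlike that rule it makes sense in infinite volume. It was studied numerically
by Vergeles \cite{Ver95} and by Head \cite{Hea00}, who pointed out the link with
the trap model and discussed whether stationarity can be assumed.
Theorem~\ref{T:therm} shows that the interaction removes the glass transition of
the trap model. The limit in part~(b) is the law found in \cite{Hen26} for the
classical model, where the temperature is sent to zero before the volume is sent
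to infinity.

\subsubsection*{Added structure}

The method comes from Athreya and Swart \cite{AS10}. They declare each block of a
hierarchical contact process to be infected or healthy by tossing an independent
coin. The bias of the coin is chosen so that the resulting product kernel
intertwines two generators, which can be checked one local term at a time. The
theorem of Rogers and Pitman \cite{RP81} then turns this identity into a coupling.

We use such a relation in the opposite direction. The Bak--Sneppen model is the
result of the coin tosses, and the contact process is hidden behind it. In the
discrete model, let each site be inspected at rate one, and call it infected if
its current fitness has not yet been inspected. An inspection of an infected site
either finds a one, and the site recovers, or finds a zero, and the whole
neighbourhood receives uninspected values. A zero is thus erased as soon as it is
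seen. No information is left behind that could spoil monotonicity.

Related ideas appear elsewhere. Thinning relations between particle systems were
studied by Sudbury and Lloyd \cite{SL97}. The locking thresholds of \cite{MZ04}
and the forgetful construction of \cite{GMN06} keep track of conditional laws in
the classical model. It has also long been known that updating all low fitnesses
{\em simultaneously} gives oriented site percolation, see \cite{JBHS94}.

\subsubsection*{Outline}

Section~\ref{S:coup} contains the two couplings. Section~\ref{S:surv} adapts the
block construction of Bezuidenhout and Grimmett to the hidden process.
Theorems~\ref{T:disc} and \ref{T:therm} are proved in Sections~\ref{S:disc} and
\ref{S:therm}. We write $B_n:=\{-n,\ldots,n\}^d$, and $e_1$ for the first unit
vector.

\section{Coupling with monotone processes}\label{S:coup}

\subsection{A hidden contact process}

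Let $(X_t)_{t\geq0}$ be the discrete model in continuous time. Each $i\in X_t$
resamples $\Ni_i$ with rate one, and $\emptyset$ is a trap. Let $(Y_t)_{t\geq0}$
be the set-valued Markov process with generator
\begin{equation}
Gf(V):=\sum_{i\in V}\big[qf(V\cup\Ni_i)+(1-q)f(V\setminus\{i\})-f(V)\big].
\end{equation}

\begin{proposition}{\bf(Hidden contact process)}\label{P:thin}
On any finite graph, if $X_0$ has the law of $Y_0\cap\Theta$, then $X_t$ has the
law of $Y_t\cap\Theta$ for all $t\geq0$.
\end{proposition}
\pf{Proof} Let $G'$ be the generator of $X$, let $\Theta'$ be an independent copy
of $\Theta$, and put $Pf(V):=\E[f(V\cap\Theta)]$. Then
\[
PG'f(V)=\sum_{i\in V}\E\Big[1_{\{i\in\Theta\}}\Big(
f\big(((V\cap\Theta)\setminus\Ni_i)\cup(\Ni_i\cap\Theta')\big)
-f(V\cap\Theta)\Big)\Big].
\]
Since $i\in\Ni_i$, the first argument of $f$ is independent of the event
$\{i\in\Theta\}$, and it has the law of $(V\cup\Ni_i)\cap\Theta$. Moreover,
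\[
\E[1_{\{i\in\Theta\}}f(V\cap\Theta)]=Pf(V)-(1-q)Pf(V\setminus\{i\}).
\]
Hence $PG'=GP$, and therefore $Pe^{tG'}=e^{tG}P$.\qed

\noindent{\bf Remark} By \cite[Prop.~4]{AS10}, the identity $GP=PG'$ also yields a
coupling in which, given $(Y_s)_{s\leq t}$, the set $X_t$ is a $q$-thinning of
$Y_t$. In the terminology of that paper, $X$ is an averaged Markov process of $Y$.
\medskip

We construct $Y$ from independent Poisson processes of {\em branching marks}
(rate $q$) and {\em death marks} (rate $1-q$) at each site. A branching mark at $i$
carries arrows from $i$ to all its neighbours. Then $Y^V_t$ is the set of sites
reached at time $t$ from $V\times\{0\}$ by paths that follow arrows and avoid death
marks. Reversing the arrows gives a construction of $Z$, so
\begin{equation}\label{dual}
\P[Y^U_t\cap V\neq\emptyset]=\P[U\cap Z^V_t\neq\emptyset].
\end{equation}
Both processes are increasing in $q$ and in the initial state. The process
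{\em restricted} to a set uses only paths in that set, and depends only on the
marks at its sites. An event is {\em decreasing} if it is preserved by adding death
marks and removing branching marks. By Harris' inequality, decreasing events are
positively correlated.

\subsection{A hidden age process}\label{S:age}

In the thermal model, let the {\em age} $A_t(i)$ be the time since the last
mutation in $\Ni_i$, with $A_t(i):=\infty$ if there has been none. For
$0\leq a<\infty$, define a probability law on $[0,\infty)$ and a rate by
\begin{equation}\label{kappa}
\kappa_a(dE)\propto\exp\big(-E-ae^{-E/T}\big)\,dE,\qquad
h(a):=\int e^{-E/T}\kappa_a(dE).
\end{equation}

\begin{proposition}{\bf(Hidden age process)}\label{P:age}
Fix the initial barriers, allowing the value $\infty$. The ages form a Markov
process, in which a site of finite age $a$ mutates with rate $h(a)$ and a site of
infinite age mutates with its initial rate. Given the ages at time $t$, the
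barriers at the sites of finite age are independent with laws $\kappa_{A_t(i)}$.
The function $h$ is continuous and strictly decreasing, and
\begin{equation}\label{hbd}
\frac{T}{1+T+a}\leq h(a)\leq\frac Ta.
\end{equation}
\end{proposition}
\pf{Proof} Consider first a finite box. Given all barriers that are drawn, the
density of a history of mutations on $[0,t]$ has one factor for each barrier. If
the barrier has rate $w$ and is in place for a time $s$, the factor is $we^{-ws}$
if it ends by its own mutation, and $e^{-ws}$ otherwise. By Bayes' formula, given
the history, the current barriers are independent with the stated laws. The
mutation rates in the filtration of the history are therefore as claimed. All
rates are at most one and the interaction has finite range, so both descriptions
converge locally as the box increases to $\Z^d$.

Under $\kappa_a$, the rate $w=e^{-E/T}$ has a density proportional to
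$w^{T-1}e^{-aw}$ on $(0,1)$. Thus $h'(a)=-{\rm Var}(w)<0$. Integrating the
derivatives of $w^Te^{-aw}$ and $w^T(1-w)e^{-aw}$ over $(0,1)$ gives $T-ah(a)\geq0$
and $T=(1+T)h(a)+a\E[w(1-w)]$. These imply (\ref{hbd}).\qed

To construct the age process, place {\em marks} at each site at the times of a rate
one Poisson process on the real line, with independent uniform labels $u\in(0,1)$.
A mark at a positive time is a mutation if $u$ is less than the current rate of its
site. The {\em window} of a mark is the number $\ell\in[0,\infty)$ such that
$u<h(a)$ if and only if $a<\ell$. Marks with window larger than $a$ occur with rate
$h(a)$.

We draw a {\em link} from a space-time point $(j,s)$ to a mark at $(i,t)$ with
window $\ell$ if $i\in\Ni_j$ and $0<t-s<\ell$. A {\em chain} is a sequence of
consecutive links. Then:
\begin{itemize}
\item[(L1)] A mark that is linked from a mutation is a mutation.
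\item[(L2)] A mutation at a site of finite age is linked from an earlier mutation.
\end{itemize}
The {\em cluster} of a point consists of that point and the marks reached from it
by chains. Let $C(t)$ be the union of the sets $\Ni_j$ over the points $(j,s)$ with
$s\leq t$ in the cluster of $(0,0)$. This is a connected set that increases with
$t$.

\subsection{Discussion}

The couplings leave several questions unanswered.

$1^\circ$ Theorem~\ref{T:disc} identifies the singularity of $\rho$ at $\qc$ with
that of $\theta$. We do not determine its exponent.

$2^\circ$ Simulations in $d=1$ indicate that $\qc<1-e^{-\bc}$. Does this hold in
every dimension?

$3^\circ$ What is the order of $\bc+T\log r_T$ as $T\to0$?

\section{Survival}\label{S:surv}

\subsection{Connection bounds}

The aim of this section is the following result.

\begin{proposition}{\bf(Connection bounds)}\label{P:conn}
Fix $q\in(0,1)$ and assume that $Y$ or $Z$ survives on $\Z^d$ with positive
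probability. Then both do, and for each $\eps>0$ there is an $R$ with the following
properties.

\noindent{\bf(a)} For all parameters in a neighbourhood of $q$, the process
$Z^{B_R}$ survives with probability at least $1-\eps$.

\noindent{\bf(b)} For $N$ large enough, the process $Y$ on $\T_N$ satisfies
\[
\P[Y^{i+B_R}_t\cap B_R\neq\emptyset]\geq1-\eps
\qquad(i\in\T_N,\ N^2\leq t\leq N^4).
\]
\end{proposition}

Below, $\om$ stands for either $Y$ or $Z$. A finite set of $k$ infected sites dies
out with probability at least $c^k$, for some $c>0$. By L\'evy's 0-1 law,
$|\om_t|\to\infty$ a.s.\ on survival. A large infected set contains many sites $i$
for which the boxes $i+B_n$ are disjoint. Each of these boxes is filled in one time
unit with a probability bounded away from zero, independently of the others. Hence,
for all $n$ and finite $V$,
\begin{equation}\label{grow}
\P[\om^V_t\mbox{ contains a translate of }B_n]
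\underset{t\to\infty}{\longrightarrow}\P[\om^V\mbox{ survives}].
\end{equation}

\subsection{Blocks}

The next lemma is a version of the theorem of Bezuidenhout and Grimmett
\cite{BG90}; see also \cite{BG94} and \cite[Sect.~I.2]{Lig99}. We follow their
method. A proof is included because $Y$ changes several sites at once and because
we want blocks that end at a fixed time.

\begin{lemma}{\bf(Block event)}\label{L:block}
Assume that $\om$ survives with positive probability, and let $\eps>0$. There exist
integers $n\leq K$ and a time $S>0$ such that for all $i\in B_K$ and $e\in\Z^d$ with
$\|e\|_1\leq2$, the following has probability greater than $1-\eps$. The process
started in $i+B_n$ and restricted to $B_{5K}$ contains at time $S$ a set $i'+B_n$
with $i'\in Ke+B_K$.
\end{lemma}
\pf{Proof} Let $\de>0$ be small. By spatial ergodicity of the marks, we can choose
$n$ such that $\om^{B_n}$ dies out with probability less than $\de^2$. We call a
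fully infected translate of $B_n$ a {\em seed}. Let $M$ be large, depending on $n$
and $\de$, and choose $t_0$ with $\P[|\om^{B_n}_s|\leq M]\leq\de^2$ for all
$s\geq t_0$.

Let $\om^L$ be the process started in $B_n$ and restricted to $B_L$. Put
\[
t=t(L):=\inf\{s\geq t_0:\P[|\om^L_s|\leq M]\geq\de\}.
\]
This time is finite and increases to infinity with $L$. By continuity, for large
$L$,
\begin{equation}\label{top}
\P[|\om^L_s|\leq M]\leq\de\quad(t_0\leq s\leq t),\qquad
\mbox{with equality at }s=t.
\end{equation}

{\em The sides of the box.} Let $j\notin B_L$ have a neighbour $j'\in B_L$, let
$k\geq0$ be an integer, and put $I:=[k,k+1)\cap[0,t]$. If $\om=Z$, let $v(j,k)$ be
the amount of time in $I$ during which $j'\in\om^L$. If $\om=Y$, let $v(j,k)$ be
one if $j'$ has a branching mark during $I$ while it belongs to $\om^L$, and zero
otherwise. Put $W:=\sum_{j,k}v(j,k)$, and let $\mathcal F_L$ be generated by the
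marks in $B_L\times[0,t]$. For some $c>0$ that depends only on $q$ and $d$,
\begin{equation}\label{kill}
\P[\om^{B_n}\mbox{ dies out}\mid\mathcal F_L]\geq c^{\,W+|\om^L_t|}.
\end{equation}
For $Z$, with probability $e^{-qW}$ no site $j$ has a branching mark during the
times counted in $W$. In that case $\om^{B_n}_t=\om^L_t$, and (\ref{kill}) follows.
For $Y$, require that whenever $v(j,k)=1$, the site $j$ has no branching mark in
$[k,k+2]$ and has a death mark in $[k+1,k+2]$. Require also that each site of
$\om^L_t$ has a death mark and no branching mark in $(t,t+1]$. These decreasing
events force extinction, so Harris' inequality gives (\ref{kill}).

By (\ref{kill}) and L\'evy's 0-1 law, $W+|\om^L_t|\to\infty$ a.s.\ on survival as
$L\to\infty$. Fix $L$ so large that $t\geq2t_0+2$ and
$\P[W\leq M,\ |\om^L_t|\leq M]\leq\de^2$. Harris' inequality and (\ref{top}) give
$\P[W\leq M]\leq\de$. The sides of the box are covered by $d2^d$ congruent pieces,
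one of which is $\{j:j_1=L+1,\ 0\leq j_2,\ldots,j_d\leq L\}$. Let $W'$ be the
contribution of this piece to $W$. Using Harris' inequality again,
\begin{equation}\label{sqrt}
\P[W'\leq M/(d2^d)]\leq\de^{1/(d2^d)},\qquad
\P\big[|\om^L_s\cap[0,L]^d|\leq M/2^d\big]\leq\de^{1/2^d}
\end{equation}
for $t_0\leq s\leq t$.

{\em New seeds.} For $j$ in the piece above, consider the box $j+ne_1+B_n$, which
contains $j$ and is disjoint from $B_L$. Require that this box has no death marks
during $[k,k+2]$, and that its branching marks during $[k+1,k+2]$ carry an
infection from $j$ to all its sites. If $\om=Z$, require in addition a branching
mark at $j$ at one of the times counted in $v(j,k)$. This shows that, given
$\mathcal F_L$, the pair $(j,k)$ produces a seed at time $k+2$ with probability at
least $c_nv(j,k)$, where $c_n>0$.

The pairs $(j,k)$ can be split into $C_n$ classes, in each of which these events
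are independent. So all of them fail with probability at most $e^{-c_nW'/C_n}$.
Similarly, many infected sites in $[0,L]^d$ at time $s$ produce a seed centred in
$[0,L]^d$ at time $s+1$, as in the proof of (\ref{grow}).

Put $K:=L+n+1$. By (\ref{sqrt}) and symmetry, if $\de$ is small and $M$ is large,
then from any seed each of the following moves succeeds with probability at least
$1-\eps/7$, using only sites within distance $2K$ of its centre.
\begin{itemize}
\item A {\em top move} takes any prescribed time in $[t_0+1,t+1]$. It shifts each
coordinate of the centre by at most $K$, with prescribed signs.
\item A {\em side move} ends at a stopping time not exceeding $t+2$. It shifts one
prescribed coordinate by exactly $K$ and the others by at most $K$, with prescribed
signs.
\end{itemize}

{\em Steering.} Let $i\in B_K$ and $\|e\|_1\leq1$. If $e\neq0$, make a side move in
the direction $e$, with the other signs pointing towards zero. The centre is now in
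$Ke+B_K$. Then make two top moves of equal duration that end at time $2t+2$, with
all signs pointing towards $Ke$. Their duration lies in $[t/2,t+1]$, so they are
allowed. The centre stays in $Ke+B_K$, and only sites in $B_{4K}$ are used. Doing
this twice proves the lemma with $S:=4t+4$.\qed

\subsection{Comparison argument}

The next lemma and its proof are taken from Lipschitz percolation \cite{DDG10}.

\begin{lemma}{\bf(Good paths)}\label{L:lip}
Let $\eps\leq1/30$. Suppose that the points of
$\{0,\ldots,k_0\}\times\{0,1,\ldots\}$ are declared good or bad at random, so that
any $l$ given points are all bad with probability at most $\eps^l$. Then there is
a.s.\ a function $F$ such that all points $(k,F(k))$ are good,
$|F(k+1)-F(k)|\leq1$, and $\P[F(k)\geq m]\leq2(3\eps)^m$.
\end{lemma}
\pf{Proof} Consider self-avoiding walks that start at height zero, step from $(k,m)$
to $(k,m+1)$ only if $(k,m)$ is bad, and may always step to $(k\pm1,m-1)$ within the
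domain. Let $F(k)$ be the greatest height reached in column $k$. There are at most
$3^{m+2l}$ candidate walks that end at $(k,m)$ and have $l$ downward steps. Each
requires $m+l$ bad points. Summing over $l$ and over all heights from $m$ upwards
gives the tail bound. The other two properties follow from the maximality of
$F(k)$, after erasing loops.\qed

\pf{Proof of Proposition~\ref{P:conn}} Let $\om$ be a process that survives, and
start it in $B_n$, where $n,K,S$ are given by Lemma~\ref{L:block} with
$\eps^{11}/5^d$ in place of $\eps$. We may assume that $\eps\leq1/30$. Let
$\gamma(0)=0,\gamma(1),\ldots$ be a sequence in $\Z^d$ with
$\|\gamma(k+1)-\gamma(k)\|_1\leq1$, and put $z(k,m):=K(\gamma(k)+me_1)$.

Call $(k,m)$ {\em occupied} if $\om_{kS}$ contains a seed centred in $z(k,m)+B_K$.
In that case choose such a centre by a fixed rule, and otherwise choose $z(k,m)$.
Call $(k,m)$ {\em good} if the event of Lemma~\ref{L:block}, shifted by $z(k,m)$
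and by time $kS$, occurs for the chosen centre and all $e$.

Given the marks up to time $kS$, each $(k,m)$ is bad with probability at most
$\eps^{11}$, independently for values of $m$ that are more than $10$ apart. So
Lemma~\ref{L:lip} applies. If $F(0)=F(k)=0$, then by induction all points on the
graph of $F$ up to $(k,0)$ are occupied and good. Therefore
\begin{equation}\label{follow}
\P\big[\om_t\cap(K\gamma(k)+B_{5K})\neq\emptyset\big]\geq1-12\eps
\qquad(kS\leq t\leq(k+1)S).
\end{equation}

Take $\gamma\equiv0$. By (\ref{dual}), the dual of $\om$ started in $B_{5K}$
survives with positive probability. So both processes survive. The probabilities in
Lemma~\ref{L:block} are continuous in $q$, hence (\ref{follow}) holds in a
neighbourhood of $q$. For $\om=Z$ this gives (a).

For (b), take $\om=Y$ and represent a site $i\in\T_N$ by a vector with
$\|i\|_\infty\leq N/2$. Let $\gamma$ follow a shortest path to a point $j$ with
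$i\in Kj+B_K$ and then stay there. For large $N$ it arrives before step $N^2/S$.
Declare all points with $m\geq\sqrt N$ to be good, and require that $F<\sqrt N$ up
to step $N^4/S$. This requirement fails with probability $o(1)$. The construction
now takes place in a cube of side less than $N$, so it can be carried out on
$\T_N$. Thus $Y^{B_n}_t$ meets $i+B_{6K}$ with probability at least $1-13\eps$.
Since $\eps$ is arbitrary, (b) follows by translation invariance.\qed

\section{The discrete model}\label{S:disc}

\subsection{Convergence of the equilibria}

\pf{Proof of Theorem~\ref{T:disc}~(a)} On $\T_N$, start $Y$ in $\Ni_I$ with $I$
uniformly distributed, and put $X_t:=Y_t\cap\Theta$. By Proposition~\ref{P:thin},
$X_t$ has the law at time $t$ of the continuous-time model started one step after a
visit to $\emptyset$. In a state $X\neq\emptyset$, this model makes steps with rate
$|X|$. Decomposing the discrete-time chain into excursions from $\emptyset$, we
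obtain
\begin{equation}\label{cycle}
\int f\,d\pi_{N,q}=\frac{f(\emptyset)+\int_0^\infty\E[|X_t|f(X_t)]\,dt}
{1+\int_0^\infty\E[|X_t|]\,dt}.
\end{equation}

{\em The case $\theta(q)=0$.} Fix $\eps>0$. Choose $s$ and $r$ such that, with
probability at least $1-\eps$, the process $Z^{\{0\}}$ dies before time $s$ without
leaving $B_r$. If $i\in Y^{\T_N}_s$, then the corresponding event fails for the
dual process started at $(i,s)$. These events have a finite range of dependence. By
Hoeffding's inequality, $\P[|Y^{\T_N}_s|>2\eps N^d]\leq e^{-cN^d}$ for some $c>0$
and large $N$. The Markov property and monotonicity give
\[
\E[|Y_{t+s}|^2]\leq2\eps N^d\,\E[|Y_{t+s}|]+N^{2d}e^{-cN^d}\,\E[|Y_t|].
\]
By comparison with a branching process, $\int_0^s\E[|Y_t|^2]\,dt$ is bounded
uniformly in $N$. We apply (\ref{cycle}) to $f(X)=N^{-d}|X|$ and use that
$\E[|X_t|]=q\E[|Y_t|]$. This gives $\limsup_N\rho_N(q)\leq2\eps/q$. Hence
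$\pi_{N,q}$ converges to the point mass at $\emptyset$, which is $\nu_q$.

{\em The case $\theta(q)>0$.} Let $\tau_N$ be the mean extinction time of $Y$, and
define a translation invariant probability law by
\[
m_N:=\tau_N^{-1}\int_0^\infty\P[Y_t\in\cdot\,,\ Y_t\neq\emptyset]\,dt.
\]
Fix $\eps\in(0,1)$ and let $R$ be as in Proposition~\ref{P:conn}. From any nonempty
state, $Y$ contains a translate of $B_R$ one time unit later with probability at
least $c>0$, uniformly in $N$. By Proposition~\ref{P:conn}~(b), it follows that
$\tau_N\geq c'N^4$ for some $c'>0$. Applying the same result at the first time that
$Y$ contains a translate of $B_R$, we also find
\[
\P[Y^V_{2N^2}\neq\emptyset,\ Y^V_{2N^2}\cap B_R=\emptyset]\leq\eps+(1-c)^{N^2}
\qquad(V\subset\T_N).
\]
By the Markov property,
\begin{equation}\label{hit}
m_N\{Y:Y\cap B_R=\emptyset\}\leq2N^2/\tau_N+\eps+(1-c)^{N^2}=\eps+o(1).
\end{equation}

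Now fix a finite set $V$ and a time $s$. Running $Y$ for a time $s$ from the law
$m_N$ changes the probability of meeting $V$ by at most $s/\tau_N$. So by
(\ref{dual}),
\[
m_N\{Y:Y\cap V\neq\emptyset\}
=\E\big[m_N\{Y:Y\cap Z^V_s\neq\emptyset\}\big]+o(1).
\]
Up to time $s$, the processes $Z^V$ on $\T_N$ and on $\Z^d$ agree with probability
$1-o(1)$. The right-hand side is therefore at most $\P[Z^V_s\neq\emptyset]+o(1)$.
By (\ref{hit}) and translation invariance, it is at least
\[
(1-\eps)\,\P[Z^V_s\mbox{ contains a translate of }B_R]-o(1).
\]
Let $N\to\infty$, then $s\to\infty$ using (\ref{grow}), and then $\eps\to0$. We
conclude that $m_N$ converges to the law of the set $\overline Y$ of sites at which
an infinite path arrives at time zero from the past.

The set $\overline Y\cap\Theta$ has law $\nu_q$. It is a translation equivariant
function of i.i.d.\ variables, so it is ergodic, with density $\rho(q)>0$. Let
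$X:=Y\cap\Theta$, where $Y$ has law $m_N$. By translation invariance,
\[
\E\big|N^{-d}|X|-\rho(q)\big|\leq\E\big||B_r|^{-1}|X\cap B_r|-\rho(q)\big|.
\]
The right-hand side tends to zero if first $N\to\infty$ and then $r\to\infty$.
Divide the numerator and the denominator of (\ref{cycle}) by $\tau_NN^d$. For local
$f$, they converge to $\rho(q)\int f\,d\nu_q$ and $\rho(q)$, respectively.\qed

\subsection{The critical value}

\pf{Proof of Theorem~\ref{T:disc}~(b) and (c)} The function $\theta$ is
nondecreasing. It is upper semicontinuous, being the infimum over $t$ of the
continuous functions $q\mapsto\P[Z^{\{0\}}_t\neq\emptyset]$.

Suppose that $\theta(q)>0$, fix $\eps>0$, and let $R$ be as in
Proposition~\ref{P:conn}. By (\ref{grow}), there is a time $s$ at which $Z^{\{0\}}$
contains a translate of $B_R$ with probability greater than $\theta(q)-\eps$. This
remains true for parameters $q'$ near $q$. By Proposition~\ref{P:conn}~(a),
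$\theta(q')\geq(1-\eps)(\theta(q)-\eps)$ for such $q'$. So $\theta$ is continuous.

The process $Z$ is dominated by the ordinary contact process with infection rate $q$
per neighbour and recovery rate $1-q$. Hence $\qc>0$. In $d=1$ the latter process
dies out if $q/(1-q)\leq1.53$ \cite{ZG88}, so $\qc>0.604$.

Liggett \cite{Lig91} proved that in $d=1$, the process $Z$ has a nontrivial
invariant law if $q/(1-q)\geq2.18$. Then $Y$ survives by (\ref{dual}), and $Z$
survives by Proposition~\ref{P:conn}. Thus $\qc<0.686$ in $d=1$, and by restriction
to a line in every dimension. The claims about $\rho(q)=q\,\theta(q)$ follow.\qed

\section{The thermal model}\label{S:therm}

\subsection{Ergodicity}

We use the notation of Section~\ref{S:age}. Let $H(n,t,\eta)$ denote the following
condition: for each $y\in B_{3n}$, with probability at least $\eta$, the site $y$ is
added to $C(t)$ by a chain that stays in $B_{9dn}$.

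\begin{lemma}{\bf(Bound on the ages)}\label{L:tight}
For all $\eta,\eps>0$ there is an $n_0$, not depending on $T$, with the following
property. If $H(n,t,\eta)$ holds for some $n\geq\max(n_0,100/T^2)$ and $t\geq1+T$,
then for all finite initial barriers and all $i$,
\[
\limsup_{s\to\infty}\P\big[A_s(i)>4\lceil\sqrt n\,\rceil t\big]\leq\eps.
\]
\end{lemma}
\pf{Proof} We may take $i=0$. The initial rate at the origin is positive and
$\int_0^\infty h=\infty$, so the age of the origin is reset infinitely often. After
each reset, with a fixed positive probability, all ages in $B_n$ are reset within
one time unit. By the strong Markov property, it is enough to bound the probability
by $\eps$ for all $s\geq0$, assuming that all ages in $B_n$ are at most one at time
zero.

Put $J:=\lceil\sqrt n\,\rceil$ and $\tau:=2Jt$. Call $(k,m)$ occupied if all sites
in $mne_1+B_n$ have age at most $\tau$ at time $k\tau$. Call a mark {\em long} if its
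window exceeds $2\tau$. Call $(k,m)$ good if for each $y\in mne_1+B_{2n}$ there is a
chain, possibly without links, such that:
\begin{itemize}
\item it lies in $(mne_1+B_{10dn})\times(k\tau,(k+1)\tau]$;
\item it starts at a long mark in $mne_1+B_n$ and ends in $\Ni_y$.
\end{itemize}
If $(k,m)$ is occupied, these long marks are mutations. If it is also good, then by
(L1) the points $(k+1,m')$ with $|m'-m|\leq1$ are occupied.

Split $(k\tau,(k+1)\tau]$ into $J$ periods of length $2t$. By (\ref{hbd}), the mean
number of long marks in $mne_1+B_n$ during the first half of a period is at least
$nt\,h(2\tau)\geq nT/(5J)\geq1$. So there is one with probability at least $1/2$.
From the first such mark, a given $y$ is reached within the period with probability
at least $\eta$. The periods are independent, hence
\[
\P[(k,m)\mbox{ is bad}]\leq(4n+1)^d(1-\eta/2)^J,
\]
which tends to zero as $n\to\infty$. These events are independent for different $k$
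and for values of $m$ that are more than $20d$ apart. By Lemma~\ref{L:lip}, if $n$
is large, then each $(k,0)$ is occupied with probability at least $1-\eps$. In that
case $A_s(0)\leq2\tau$ for $k\tau\leq s\leq(k+1)\tau$.\qed

An {\em ancestor} of a mark is an earlier mark from which a chain leads to it. We
call a mark {\em active} if it has infinitely many ancestors, where marks at negative
times are included. Each mark is linked from finitely many marks, so it is active if
and only if it is linked from an active mark. Let $A^*_t(i)$ be the time since the
last active mark in $\Ni_i$. This is a stationary process.

A mark has finitely many ancestors in each bounded time interval, so we can list
them in order of decreasing time. Whether a mark is an ancestor depends on its
position and on later marks, but not on its own label. The labels in the list are
therefore i.i.d. In particular, almost surely,
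\begin{equation}\label{long}
\mbox{every active mark has ancestors with arbitrarily large windows.}
\end{equation}

\pf{Proof of Theorem~\ref{T:therm}~(a)} Since $\int_0^\infty h=\infty$, a chain
from $(0,0)$ a.s.\ travels along any given finite lattice path. So for each $n$,
condition $H(n,t,\frac12)$ holds when $t$ is large. By Lemma~\ref{L:tight}, for each
$\eps>0$ there is an $a$ such that
\begin{equation}\label{tight}
\limsup_{s\to\infty}\P[A_s(j)>a]\leq\eps\qquad(j\in\Z^d).
\end{equation}

Insert a mark at $(i,t)$, with a uniform label. We claim that with probability
tending to one as $t\to\infty$, it is a mutation if and only if it is active.

Suppose first that it has finitely many ancestors. Their positions relative to
$(i,t)$ have a law that does not depend on $t$. So with probability tending to one,
the mark and all its ancestors occur at sites of finite age. By (L2), there can then
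be no earliest mutation among them, so none of them is a mutation.

Suppose next that it is active. By (\ref{long}), it has a latest ancestor with
window larger than $a$, say at $(I,t-S)$. The law of $(I,S)$ does not depend on $t$.
Given $(I,S)$, the marks before time $t-S$ are still Poisson. If the age of $I$ just
before time $t-S$ is at most $a$, then this ancestor is a mutation, and by (L1) so is
our mark. By (\ref{tight}) and dominated convergence, the probability that our mark
is active but not a mutation has limit superior at most $\eps$. This proves the
claim.

It follows that for each $a$, the expected number of marks in $\Ni_i\times[t-a,t]$
for which the two notions differ tends to zero. Together with (\ref{tight}), this
yields
\begin{equation}\label{agree}
\P[A_t(i)=A^*_t(i)<\infty]\underset{t\to\infty}{\longrightarrow}1.
\end{equation}
By Proposition~\ref{P:age}, the barriers converge in law, from every initial state,
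to
\begin{equation}\label{mu}
\mu_T:=\E\Big[\bigotimes_{i\in\Z^d}\kappa_{A^*_0(i)}\Big].
\end{equation}
The model extends to a Feller process on $[0,\infty]^{\Z^d}$, so $\mu_T$ is
invariant. By the convergence, it is the only invariant law on
$[0,\infty)^{\Z^d}$.\qed

\subsection{Low temperatures}

Fix $b>0$ and put $\tau:=e^{b/T}$. Call a link {\em short} if it lasts less than
$\tau$. The {\em short cluster} is the part of the cluster of $(0,0)$ that is reached
by short links. Let $D$ be its number of points, including $(0,0)$.

\begin{lemma}{\bf(Comparison with avalanches)}\label{L:aval}
Fix $n$. The short cluster and the $b$-avalanche can be coupled so that, with
probability tending to one as $T\to0$, one has $D\wedge n=D_b\wedge n$ and the first
$D\wedge n$ points of the cluster lie at the sites of the first mutations of the
avalanche.
\end{lemma}
\pf{Proof} The points of the short cluster are the mutations of an age process with
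rate function $h(a)1_{\{a<\tau\}}$, started with one mutation at the origin. We may
construct it as follows. The $k$-th barrier $E_k$ that is drawn receives the waiting
time $\sigma_k:=e^{E_k/T}W_k$, where the $W_k$ are independent and exponential with
mean one. It mutates after this time, provided that $\sigma_k<\tau$ and that it has
not been replaced in the meantime.

Only the first $(2d+1)n$ barriers are relevant. With probability tending to one,
their waiting times are ordered like the barriers, any two differ by a factor of at
least $4$, and $\sigma_k<\tau$ if and only if $E_k<b$. We show that on this event
the lowest barrier always mutates first.

Suppose that barriers $k$ and $l$ are both in place, that they were drawn at times
$s_k$ and $s_l$, and that $\sigma_k<\sigma_l$. Each of $s_k,s_l$ is a sum of distinct
waiting times that have already expired. So the positive number $s_l+\sigma_l-s_k$
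is a combination of waiting times with coefficients in $\{-1,0,1\}$, in which
$\sigma_l$ has coefficient one. Such a combination has absolute value at least $2/3$
of its largest term. Hence $s_l+\sigma_l-s_k\geq\frac23\sigma_l>\sigma_k$, so $k$ is
due before $l$.\qed

The next two propositions locate the ages on either side of the critical level. The
second is proved in Section~\ref{S:renorm}.

\begin{proposition}{\bf(Upper bound on the mutation rate)}\label{P:upper}
If $0<b<\bc$, then $r_T\leq e^{-b/T}$ for all small $T$.
\end{proposition}

\begin{proposition}{\bf(Lower bound on connections)}\label{P:lower}
If $b>\bc$, then there is an $\eta>0$ such that
$H(\lceil100/T^2\rceil,e^{b/T},\eta)$ holds for all small $T$.
\end{proposition}

\pf{Proof of Proposition~\ref{P:upper}} By (\ref{henard}), we can choose $n$ with
$n\P[D_b\geq n]<1/2$. By Lemma~\ref{L:aval}, $n\P[D\geq n]\leq1/2$ for small $T$. Let
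$\phi(t)<\infty$ be the expected number of points in the short cluster up to time
$t$.

Stop at the time $\sigma$ of the $n$-th point. Each later point is reached from one
of the first $n$ points by a chain whose further marks come after $\sigma$. Moving
these $n$ points forward to time $\sigma$ preserves their short links to later
marks. By the strong Markov property,
\[
\phi(t)\leq n+\P[D\geq n]\,n\,\phi(t).
\]
Hence $\E[D]\leq2n$.

By (\ref{mu}), $r_T=\E[h(A^*_0(0))]$, which is the rate of active marks at a site. By
(\ref{long}), each active mark ends a chain that contains a mark with window larger
than $\tau$. After the last such mark, all links of the chain are short. So each
active mark belongs to the short cluster of a mark with window larger than $\tau$.
By translation invariance and (\ref{hbd}), $r_T\leq h(\tau)\E[D]\leq2nT/\tau$.\qed

\pf{Proof of Theorem~\ref{T:therm}~(b)} If $b'<b<\bc$, then
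Proposition~\ref{P:upper} gives
\[
\P[A^*_0(0)\leq e^{b'/T}]\leq(2d+1)\,r_T\,e^{b'/T}\underset{T\to0}{\longrightarrow}0.
\]
If $b>\bc$, then Proposition~\ref{P:lower}, Lemma~\ref{L:tight} and (\ref{agree})
show that $\P[A^*_0(0)\leq50T^{-1}e^{b/T}]\to1$. Thus $T\log A^*_0(i)\to\bc$ in
probability, for each $i$.

If $T\log a\to\bc$, then $\exp(-ae^{-E/T})\to1_{\{E>\bc\}}$ for $E\neq\bc$. By
(\ref{kappa}), $\kappa_a$ then converges in total variation to the law of $\bc$ plus
an exponential variable. Now (\ref{mu}) gives the convergence of $\mu_T$. Finally,
$r_T=\E[h(A^*_0(0))]$ and (\ref{hbd}) imply that $\liminf T\log r_T\geq-\bc$.
Proposition~\ref{P:upper} gives the opposite bound.\qed

\subsection{Renormalization}\label{S:renorm}

Lemma~\ref{L:aval} controls only boundedly many mutations, while
Lemma~\ref{L:tight} needs boxes that grow as $T\to0$. We bridge the gap by treating
a whole cluster on one scale as a single step on the next. The outward part of the
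argument follows an idea of Meester and Znamenski \cite[Lemma~3.1]{MZ03}.\medskip

\pf{Proof of Proposition~\ref{P:lower}} Choose $\eps>0$ with $b_0:=b-5\eps>\bc$, and
put
\[
p_0:=\tfrac14\P[D_{b_0}=\infty]>0,\qquad n:=\lceil100/T^2\rceil,\qquad
\gamma:=1/(8d^3).
\]
We refer to the time $e^{v/T}$ as {\em level} $v$. We assume that $T\leq1$ is so
small that level $b_0$ corresponds to a time of at least $2$.

Let $p(m,v)$ be the probability that $C(e^{v/T})$ contains a site with
$\|\cdot\|_\infty=m$. Until $C$ first contains such a site, the cluster stays in
$B_m$. The set $\{\|\cdot\|_\infty=m\}$ is covered by $d2^d$ congruent pieces, each
specified by a face and by signs for the other coordinates. By symmetry, the first
visit occurs by level $v$ and includes a site of a prescribed piece with probability
at least $p(m,v)/(d2^d)$.

An infinite avalanche a.s.\ visits infinitely many sites. Indeed, while it is
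confined to a given finite set, it has a fixed positive chance to end within a
bounded number of steps. The first $k$ points of a short cluster occur before time
$k\tau$. So Lemma~\ref{L:aval} shows that for each fixed $m$,
\begin{equation}\label{start}
p(m,b_0+\eps)\geq2p_0\qquad\mbox{for small }T.
\end{equation}

{\em Trials.} Suppose that at a time $s\geq2$ we have found a set $V\subset C(s)$,
and let $\de>0$. A mark at a site of $V$, at a time $s'>s$ and with label less than
$h(s')$, belongs to the cluster. By (\ref{hbd}), the mean number of such marks up to
time $2e^{\de/T}s$ is at least
\[
|V|\,T\log\frac{2+2e^{\de/T}s}{2+s}\geq|V|\de.
\]
A {\em trial} waits until this time for the first such mark, and then follows the
cluster of that mark for a time at most $s$. With probability at least
$1-e^{-|V|\de}$, it yields a fresh translated copy of $C$. It ends by time
$3e^{\de/T}s$, so it raises the level by at most $\de+2T$.

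A {\em round on scale $r$} consists of $\lceil\log^2r\rceil$ successive trials with
$\de=1/r$, from a set $V$ with $|V|\geq\gamma r$. A trial succeeds if its copy of $C$
makes its first visit to distance $m$ in a prescribed piece. The number $m$ will be
specified below, and the piece may depend on the starting site. We will always have
$p(m,v)\geq p_0$ for some level $v$ that has already been reached. So each trial
succeeds with conditional probability at least $(1-e^{-\gamma})p_0/(d2^d)$. For
large $r$, the round therefore fails with probability at most $1/r$. It raises the
level by at most $\lceil\log^2r\rceil(1/r+2T)$.

Since $T\log^3n\to0$, we can fix an integer $r_*\geq6d^2$ with the following property
for all small $T$. For any set of scales in $[r_*,4n\sqrt d]$ with successive ratios
at least $1/(1-\gamma)$, the failure probabilities add up to at most $p_0$, and the
increases in level add up to at most $\eps$.

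{\em Moving outwards.} Suppose that $p(m,v)\geq p_0$ and that $C(e^{v/T})$ contains
a site on a face of $B_m$, say with first coordinate $m$. Being connected, it
contains at least $m/2$ sites with first coordinate at least $m/2$. Run a round on
scale $m$ from these sites, with a piece in the same face. If it succeeds, then $C$
reaches distance $\lceil3m/2\rceil$. Starting from (\ref{start}) with $m=r_*$ and
iterating, we obtain
\begin{equation}\label{out}
p(m,b_0+2\eps)\geq p_0\qquad(m\leq2n).
\end{equation}

{\em Moving inwards.} Fix $y\in B_{3n}$. We say that scale $r$ is {\em achieved} if
we have found at least $\gamma r$ sites of $C$ within Euclidean distance $r$ of $y$.
By (\ref{out}), with probability at least $p_0$, we find $n$ sites of $C$ in $B_n$ by
level $b_0+2\eps$. Then scale $4n\sqrt d$ is achieved.

Suppose that a scale $r\in[r_*,4n\sqrt d]$ is achieved. Run a round on this scale
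with $m:=\lfloor r/(2d^2)\rfloor$, so that $r/(3d^2)\leq m\leq2n$. For a trial that
starts at $x$, put $w:=y-x$. Prescribe the piece whose signs agree with those of $w$
and whose face corresponds to a coordinate of $w$ of largest absolute value. Each $g$
in this piece satisfies
\[
\|w-g\|_2^2\leq\|w\|_2^2-2m\|w\|_2/d+dm^2\leq(1-4\gamma)r^2.
\]
For the second inequality, the middle expression is convex in $\|w\|_2\in[0,r]$, so
it suffices to check the two endpoints.

A successful trial thus reaches a site within distance $(1-2\gamma)r$ of $y$. At that
moment its copy of $C$ is a connected set of more than $m\geq\gamma r$ sites. At
least $\gamma r$ of them lie within distance $\gamma r$ of the site just reached. So
scale $(1-\gamma)r$ is achieved.

We iterate this until the scale drops below $r_*$. With probability at least
$p_0(1-p_0)$, we have then found a site of $C$ within distance $r_*$ of $y$, by level
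$b_0+3\eps$. We join it to $y$ by a lattice path of at most $dr_*$ steps. For each
step we make one trial from a single site, with $\de=\eps/(dr_*)$, and only ask that
the first mark occurs. With probability at least
\[
\eta:=p_0(1-p_0)\big(1-e^{-\eps/(dr_*)}\big)^{dr_*},
\]
the site $y$ is reached by level $b_0+4\eps+2dr_*T\leq b$. All chains used in the
inward part stay within $\|\cdot\|_\infty$-distance $3n+4n\sqrt d+2n\leq9dn$ of the
origin. Since $\eta$ does not depend on $T$ or $y$, the proof is complete.\qed

\end{document}
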